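# A short proof of Li's counterexamples for the polyharmonic Dirichlet problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** H. Li recently showed that in high dimensions an $m$-harmonic capacitary potential can exceed $2$. He deduced that a solution of the polyharmonic Dirichlet problem can be unbounded at a boundary point satisfying the Wiener condition. We give short, self-contained proofs of both theorems in the same range of dimensions. The main observation is that, for suitable small balls centred on the unit sphere, the value of the potential at the origin is almost the normalized capacity. A lower bound for the capacity therefore suffices, and one test measure provides it.

## 1. Introduction

Let $m\ge2$ and $\beta=n-2m>0$. Write $B_r=B(0,r)\subset\mathbb R^n$. Let $H$ be the completion of $C_c^\infty(\mathbb R^n)$ with respect to
$$\mathcal E(u,v)=\sum_{|\alpha|=m}\frac{m!}{\alpha!}\int D^\alpha u\,D^\alpha v\,dx .$$
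For compact $K$, let $\mathcal C_K$ be the set of functions in $C_c^\infty(\mathbb R^n)$ that equal $1$ near $K$. The *capacitary potential* $U_K$ is the element of least energy in the closure of $\mathcal C_K$, and $\operatorname{cap}K=\mathcal E(U_K,U_K)$.

The *variational solution* of $(-\Delta)^mu=f$ in a bounded open set $\Omega$ is the $u\in H_0^m(\Omega)$ with $\mathcal E(u,v)=\int fv$ for all $v\in H^m_0(\Omega)$.

### Known results

Maz'ya [5, 6] treated the cases $m=2$, $n=5,6,7$ and $m\ge3$, $n=2m+1,2m+2$. In these cases $U_K<2$ off $K$, and solutions with $f\in C_c^\infty(\Omega)$ are bounded. Moreover, all these solutions tend to zero at $0\in\partial\Omega$ if and only if
$$\int_0^1\frac{\operatorname{cap}(\overline{B_r}\setminus\Omega)}{\operatorname{cap}\overline{B_r}}\,\frac{dr}r=\infty. \tag{W}$$
He asked what happens in higher dimensions; see [6, Problems 32–34]. Li [3] showed that all three statements fail when
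$$m=2,\ n\ge9,\qquad\text{or}\qquad m\ge3,\ n\ge2m+3. \tag{$*$}$$
His two main theorems are the following.

**Theorem 1.** *Assume $(*)$. There is a finite union $K\subset\mathbb R^n\setminus\{0\}$ of pairwise disjoint closed balls with $U_K(0)>2$.*

**Theorem 2.** *Assume $(*)$. There are a bounded connected open set $\Omega$ satisfying (W) at $0\in\partial\Omega$, a nonzero $f\in C_c^\infty(\Omega)$ with $f\ge0$, and radii $t_j\downarrow0$ with the following properties. Every $x$ with $|x|=t_j$ lies in $\Omega$ and has $\operatorname{dist}(x,\partial\Omega)\ge|x|/2$. The variational solution of $(-\Delta)^mu=f$ satisfies*
$$\min_{|x|=t_{2j}}u(x)\to+\infty,\qquad \max_{|x|=t_{2j+1}}u(x)\to-\infty .$$

Since $u$ is smooth in $\Omega$, it is essentially unbounded above and below. Li states Theorem 2 for points $t_je$ on one ray, which is a special case.

To my knowledge, [3] contains the only earlier proofs. The case $(m,n)=(2,8)$ is settled neither there nor here.

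### What is new

The contribution of this paper is the proof.

For Theorem 1, Li proves a homogenization theorem: the potentials of many small balls converge in $H$ to the solution of a trace problem on the sphere. He uses a sharp trace inequality, equal-area partitions with separated centres, a discrepancy bound for Riesz energies, a comparison of these energies with negative Sobolev norms, and compactness of traces. We need none of these, and we never identify a limit. The value $U_K(0)$ is the inner product of $U_K$ with a fixed smooth function that equals $1$ on the sphere. This reduces the theorem to a lower bound for $\operatorname{cap}K$, which follows from averaging and Cauchy–Schwarz.

For Theorem 2, we replace Mosco convergence by the fact that orthogonal projections do not increase norms. One test function then controls all later stages of the construction at once, so there is no passage to a limit of solutions and no series of errors. Boggio's positivity theorem is not needed either.

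Section 5 recovers the three remaining theorems of [3]. It extends the last of them to all $m\ge2$ and $n>2m$.

Several ingredients come from [3]: small balls on a sphere, the cutoff estimate that dictates their size, the constant $I$ below, and the removal of rescaled copies of $K$. Our choice of centres is a variant of Leja's greedy points (see [4]). Bounding capacity below by a test measure is classical [2]. No result of [3] is assumed.

## 2. Preliminaries

Put $\Gamma(x)=|x|^{-\beta}$. Then $(-\Delta)^m\Gamma=\kappa\delta_0$ with $\kappa>0$, and $\Gamma$ is superharmonic because $0<\beta<n-2$. We normalize by setting
$$L=\kappa^{-1}(-\Delta)^m,\qquad \langle u,v\rangle=\kappa^{-1}\mathcal E(u,v),\qquad \|v\|^2=\langle v,v\rangle .$$
Note that $\|v(\cdot/r)\|=r^{\beta/2}\|v\|$. Fix $\eta\in C_c^\infty(B_2)$ equal to $1$ near $\overline{B_1}$. Constants $C$ depend only on $m$, $n$ and fixed cutoff functions.

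For open $D$, let $H(D)$ be the closure of $C_c^\infty(D)$ in $H$, and let $P_D$ be the orthogonal projection onto it. If $D$ is bounded, then $H(D)=H_0^m(D)$. A function orthogonal to $H(D)$ is $m$-harmonic, hence smooth, in $D$. We use three standard facts.

**(a)** By Sobolev's inequality, multiplication by a test function is bounded on $H$. By density, if $v\in H(D)$ and $\phi\in\mathcal C_K$, then $(1-\phi)v\in H(D\setminus K)$.

**(b)** For $h\in C_c^\infty(\mathbb R^n)$, the $k$-th derivatives of $\Gamma*h$ are $O(|x|^{-\beta-k})$. Hence $\eta(\cdot/R)\,(\Gamma*h)\to\Gamma*h$ in $H$ as $R\to\infty$. Integration by parts gives $\langle v,\Gamma*h\rangle=\int vh$ for $v\in H$.

**(c)** For every $\phi$ in the closure of $\mathcal C_K$, that closure equals $\phi+H(K^c)$. Thus $U_K=\phi-P_{K^c}\phi$. In particular, $U_K\perp H(K^c)$ and $\langle U_K,\phi\rangle=\|U_K\|^2$.

**Lemma 3.** *The smooth function $g=(1-\eta(4\,\cdot))\Gamma$ equals $\Gamma*h_0$ for some $h_0\in C_c^\infty(B_{1/2})$. If $v\in H$ is $m$-harmonic in $B_{1/2}$, then*
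$$v(0)=\langle v,g\rangle. \tag{1}$$

*Proof.* The function $\gamma=\eta(4\,\cdot)\Gamma$ has compact support in $B_{1/2}$. So does the smooth function $h_0=Lg=\delta_0-L\gamma$, and $\Gamma*h_0=\Gamma-\gamma=g$. By (b),
$$\langle v,g\rangle=\int vh_0=v(0)-\int\gamma\,Lv=v(0).\qquad\square$$

Translating and rescaling (1) gives
$$|v(x)|\le \|g\|\,t^{-\beta/2}\|v\|\quad\text{if $v\in H$ is $m$-harmonic in }B(x,t/2). \tag{2}$$

## 3. Proof of Theorem 1

Let $\sigma$ be the uniform probability measure on the unit sphere $S$. The number
$$I=\int_S\Gamma(y-z)\,d\sigma(y),\qquad z\in S,$$
is finite and independent of $z$.

**Proposition 4.** *Let $m\ge2$ and $n>2m$. For a large integer $N$, define $a$ by $Na^{\beta+1}=1$. There is a union $K\subset B_2\setminus B_{1/2}$ of $N$ disjoint closed balls of radius $a$ such that $U_K(0)\ge 1/I-C\sqrt a$.*

*Proof.* **The centres.** We choose $y_1,\dots,y_N\in S$ successively. Given the points $y_i$ with $i<k$, let $T\subset S$ consist of the points at distance greater than $4a$ from all of them. Then
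$$\sigma(T)\ge1-CNa^{n-1}=1-Ca^{2m-2}\ge1-Ca .$$
The integral of $\sum_{i<k}\Gamma(\cdot-y_i)$ over $T$ is at most $(k-1)I$. So we can choose $y_k\in T$ with
$$\sum_{i<k}\Gamma(y_k-y_i)\le\frac{(k-1)I}{1-Ca}.$$
Summing over $k$ gives
$$N^{-2}\sum_{i\ne k}\Gamma(y_i-y_k)\le I+Ca. \tag{3}$$
Let $K=\bigcup_i\overline{B(y_i,a)}$ and $U=U_K$.

**The capacity.** Fix a radial probability density $\rho\in C_c^\infty(B_1)$. Put $\rho_a=a^{-n}\rho(\cdot/a)$ and $\Gamma_a=\Gamma*\rho_a*\rho_a$. Superharmonicity gives $\Gamma_a\le\Gamma$, and scaling gives $\Gamma_a(0)=Ca^{-\beta}$.

The probability density $h=N^{-1}\sum_i\rho_a(\cdot-y_i)$ is supported in $K$. By (b) and (3),
$$\|\Gamma*h\|^2=N^{-2}\sum_{i,k}\Gamma_a(y_i-y_k)\le I+Ca+\frac{C}{Na^\beta}\le I+Ca .$$
Since $U=1$ almost everywhere on $K$, we have $1=\int Uh=\langle U,\Gamma*h\rangle$. By Cauchy–Schwarz,
$$\|U\|^2\ge(I+Ca)^{-1}. \tag{4}$$

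**The value at the origin.** Put
$$w=(g-1)\sum_i\eta\Big(\frac{\cdot-y_i}{a}\Big).$$
The balls $B(y_i,2a)$ are disjoint. On them $|g-1|\le Ca$, because $g=1$ on $S$. Leibniz' rule gives $|\nabla^mw|\le Ca^{1-m}$, so
$$\|w\|^2\le CNa^{n+2-2m}=Ca .$$
The function $g-w$ equals $1$ near $K$. By (b), it is the limit of the functions $\eta(\cdot/R)g-w\in\mathcal C_K$. Hence (1) and (c) give
$$U(0)=\langle U,g-w\rangle+\langle U,w\rangle=\|U\|^2+\langle U,w\rangle\ge\|U\|\big(\|U\|-C\sqrt a\big).$$
For small $a$, (4) now gives the assertion. $\square$

It remains to check that $1/I>2$ under $(*)$. For $1\le k\le m$, let $I_k=\int_S|y-z|^{2k-n}d\sigma(y)$. Then $I_m=I$, and $I_1=1$ by Newton's theorem. The substitution $s=|y-z|^2/4$ gives the beta integral
$$I_k=c_n4^k\int_0^1s^{k-3/2}(1-s)^{(n-3)/2}\,ds .$$
Hence $I_{k+1}/I_k=(8k-4)/(n+2k-2)$, and
$$\frac1I=\prod_{k=1}^{m-1}\frac{n+2k-2}{8k-4}.$$
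This product increases with $n$. It equals $9/4$ for $(m,n)=(2,9)$ and $33/16$ for $(m,n)=(3,9)$. Passing from $(m,2m+3)$ to $(m+1,2m+5)$ multiplies it by
$$\frac{(4m+1)(4m+3)}{(2m+3)(8m-4)}=\frac{16m^2+16m+3}{16m^2+16m-12}>1 .$$
So $1/I>2$ under $(*)$, and Theorem 1 follows by taking $N$ large. $\square$

## 4. Proof of Theorem 2

We first compute the effect of one small hole. The lemma plays the role of [3, Lemmas 4.2 and 5.1].

**Lemma 5.** *Let $D\ni0$ be open, let $F$ be compact, and let $v\in H(D)$ be smooth near $0$. Put $v_r=P_{D\setminus rF}\,v$. Then, as $r\downarrow0$,*
$$(v-v_r)(r\,\cdot)\to v(0)U_F\quad\text{in }H.$$
*If $0\notin F$, then also $v_r(0)\to(1-U_F(0))\,v(0)$.*

*Proof.* Let $Q_r$ be the orthogonal projection onto $H(r^{-1}D\setminus F)^\perp$, and let $\phi\in\mathcal C_F$. By scaling and (a),
$$(v-v_r)(r\,\cdot)=Q_r[v(r\,\cdot)]=Q_r[\phi\,v(r\,\cdot)].$$
By (c), $Q_rU_F=U_F$. Since $v(r\,\cdot)\to v(0)$ in $C^m$ on the support of $\phi$,
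$$\|(v-v_r)(r\,\cdot)-v(0)U_F\|\le\|\phi\,v(r\,\cdot)-v(0)U_F\|\longrightarrow|v(0)|\,\|\phi-U_F\| .$$
We can choose $\phi$ to make the last quantity arbitrarily small, which proves the first claim.

If $0\notin F$, then for small $r$ both $(v-v_r)(r\,\cdot)$ and $U_F$ are $m$-harmonic in a fixed ball about $0$. The second claim follows from (2). $\square$

Fix $K\subset B_2\setminus B_{1/2}$ as in Section 3 with $U_K(0)>2$, and fix $q$ with $1<q<U_K(0)-1$.

**The right-hand side.** Let $A=B_3\setminus\overline{B_2}$, and take $\psi\in C_c^\infty(B_3)$ equal to $1$ near $\overline{B_2}$. Write $(-\Delta)^m\psi$ as the difference of two nonnegative functions in $C_c^\infty(A)$. The two corresponding solutions in $B_4$ differ by $\psi$, so one of them is nonzero at $0$. Call it $u_0$, and call its right-hand side $f$. For every open $D$ with $A\subset D\subset B_4$, the variational solution in $D$ is $P_Du_0$.

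**The domain.** Start with $\Omega_0=B_4$. Suppose that $\Omega_j\ni0$ has been defined and that $u_j=P_{\Omega_j}u_0$ satisfies $u_j(0)\neq0$. Since $u_j$ is smooth near $0$, we can choose $t_j\in(0,1)$ with
$$B_{2t_j}\subset\Omega_j,\qquad |u_j(x)-u_j(0)|\le1\quad\text{for }|x|\le t_j. \tag{5}$$
Next choose $r_j\in(0,t_j/4)$ so small that, with $\Omega_{j+1}=\Omega_j\setminus r_jK$ and $\phi_j=\eta(\cdot/(2r_j))$,
$$\frac{u_{j+1}(0)}{u_j(0)}\le-q,\qquad \|\phi_ju_j\|\le t_j^{\beta/2}. \tag{6}$$
The first inequality holds for small $r_j$ by Lemma 5. So does the second, because
$$\|\phi_ju_j\|=(2r_j)^{\beta/2}\|\eta\,u_j(2r_j\,\cdot)\|\to0\quad\text{as }r_j\to0.$$

The ball $B_{2t_{j+1}}$ misses $r_jK\subset B_{2r_j}$. Hence $t_{j+1}<r_j<t_j/4$, and the sets $r_jK$ are pairwise disjoint and shrink to $0$. The set
$$\Omega=B_4\setminus\Big(\{0\}\cup\bigcup_{j\ge0}r_jK\Big)$$
is therefore open. It contains $A$ and satisfies
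$$\Omega_j\setminus\overline{B_{2r_j}}\subset\Omega\subset\Omega_j. \tag{7}$$
In particular, $B(x,t_j/2)\subset\Omega$ whenever $|x|=t_j$, and $0\in\partial\Omega$.

The set $\Omega$ is connected. Indeed, a path in $B_4\setminus\{0\}$ between two points of $\Omega$ meets only finitely many removed balls. It can be rerouted around each of them on a slightly larger sphere.

**The blow-up.** The solution in $\Omega$ is $u=P_\Omega u_0=P_\Omega u_j$, the point of $H(\Omega)$ nearest to $u_j$. By (a) and (7), $(1-\phi_j)u_j\in H(\Omega)$. Hence
$$\|u-u_j\|\le\|\phi_ju_j\|\le t_j^{\beta/2}.$$
Since $u-u_j$ is $m$-harmonic in $\Omega$, (2) and (5) give
$$|u(x)-u_j(0)|\le\|g\|+1\qquad\text{for }|x|=t_j .$$
By (6), the numbers $u_j(0)$ alternate in sign and $|u_j(0)|\ge q^j|u_0(0)|$. This gives the two limits in Theorem 2, after shifting the index by one if $u_0(0)<0$.

**The Wiener condition.** For $2r_j<r<4r_j$ we have $r_jK\subset\overline{B_r}\setminus\Omega$. By monotonicity and scaling, the ratio in (W) is then at least $\operatorname{cap}K/\operatorname{cap}\overline{B_4}>0$. These intervals are disjoint, lie in $(0,1)$, and each has $dr/r$-measure $\log2$. So (W) holds, and Theorem 2 is proved. $\square$

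## 5. The remaining theorems of [3]

This section is not needed for Theorems 1 and 2. Write $G_D$ for the Dirichlet Green function of $(-\Delta)^m$ in $D$.

**Corollary 6** ([3, Theorem 1.3]). *Assume $(*)$. There are smooth connected domains $\Omega_j\subset B_4$ containing $0$, and points $y_j\in B_3\setminus\overline{B_2}$, such that the numbers $G_{\Omega_j}(0,y_j)$ alternate in sign and tend to infinity in modulus. In particular, no bound $|G_D(x,y)|\le C(m,n)|x-y|^{2m-n}$ holds for all smooth bounded domains.*

*Proof.* Take $\Omega_j$ from Section 4. Since $f\ge0$ and $A$ is connected, the mean value theorem gives $y_j\in A$ with
$$u_j(0)=\int G_{\Omega_j}(0,y)f(y)\,dy=G_{\Omega_j}(0,y_j)\int f .$$
Now use (6). $\square$

**Corollary 7** ([3, Theorem 1.4]). *Assume $(*)$ and let $M>1$. There are a finite union $E$ of disjoint closed balls and a closed ball $B$ disjoint from $E$ such that $\operatorname{cap}(E\cup B)>\operatorname{cap}E+M\operatorname{cap}B$.*

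*Proof.* Let $E$ and $F$ be compact with $0\notin E$, and let $\psi\in\mathcal C_{E\cup\{0\}}$. Apply Lemma 5 with $D=E^c$ and $v=P_D\psi=\psi-U_E$. For small $r$, (c) gives $v_r=\psi-U_{E\cup rF}$. Thus, if $0\notin F$,
$$1-U_{E\cup rF}(0)\to(1-U_E(0))(1-U_F(0)).$$
Starting from $E=K$ and iterating with $F=K$, we obtain a finite union $E\not\ni0$ of disjoint closed balls with $(1-U_E(0))^2>M$.

Now take $F=\overline{B_1}$. The function $U_{E\cup rF}-U_E=v-v_r$ lies in $H(E^c)$, so it is orthogonal to $U_E$. By Lemma 5,
$$\frac{\operatorname{cap}(E\cup rF)-\operatorname{cap}E}{\operatorname{cap}(rF)}=\frac{\|v-v_r\|^2}{r^\beta\|U_F\|^2}\to(1-U_E(0))^2>M .$$
Take $B=rF$ with $r$ small. $\square$

Finally, consider the Riesz capacity and the capacity of Felli and Romani [1]:
$$\operatorname R(F)=\inf\{\mathcal E(v,v):v\in C_c^\infty(\mathbb R^n),\ v\ge1\text{ on }F\},$$
$$\operatorname{Cap}^{\ge}(F)=\inf\{\mathcal E(v,v):v\in H,\ v\ge1\text{ a.e. on }F\}.$$
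Under $(*)$, Li [3, Theorem 1.5] finds a finite union of disjoint balls for which both are smaller than $\operatorname{cap}$. In fact one ball suffices, and $(*)$ is unnecessary.

**Proposition 8.** *For all $m\ge2$ and $n>2m$, every closed ball $B$ satisfies $\operatorname{Cap}^\ge(B)\le\operatorname R(B)<\operatorname{cap}B$. The ratios of these quantities do not depend on the radius.*

*Proof.* The first inequality is immediate. All three quantities scale like $r^\beta$, so let $B=\overline{B_1}$.

The function $W=I^{-1}\Gamma*\sigma$ is continuous, equals $1$ on $S$, and has $\Delta W<0$ in $B_1$. Hence $W>1$ in $B_1$. Its mollification $W_a=W*\rho_a$ is at least $1$ on $\overline{B_{1-a}}$, and (b) gives
$$\|W_a\|^2=I^{-2}\iint\Gamma_a(y-z)\,d\sigma(y)\,d\sigma(z)\le1/I .$$
Cutting off at infinity, rescaling and letting $a\to0$, we get $\operatorname R(B)\le\kappa/I$.

The $W_a$ are bounded in $H$ and converge locally uniformly to $W$, so they converge weakly to $W$ in $H$. Thus $\|W\|^2\le1/I$, and $\langle\phi,W\rangle=I^{-1}\int\phi\,d\sigma=1/I$ for all $\phi\in\mathcal C_B$. By continuity, $\langle U_B,W\rangle=1/I$. Since $U_B=1<W$ in $B_1$,
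$$0<\|U_B-W\|^2\le\|U_B\|^2-1/I .$$
Hence $\operatorname{cap}B>\kappa/I\ge\operatorname R(B)$. $\square$
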